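\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\Gt}{\widetilde{G}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Schr\"odinger evolution of supershifts: a short proof]
{A short proof of the Green's function theorem for the Schr\"odinger
evolution of supershifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharonov, Behrndt, Colombo and Schlosser proved that, under qualitative
assumptions on the Green's function, a regularized Green's function integral
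solves the time dependent Schr\"odinger equation for holomorphic data of
exponential growth. They deduced that supershifts persist in time. We give a
short, self-contained proof. Integration along a line through the stationary
point of the phase yields a single estimate, which contains both the initial
condition and the continuous dependence on the data. No special functions,
splitting of the integral or integration by parts are needed.
\end{abstract}

\maketitle

\section{Introduction}

A superposition of slow plane waves can imitate a fast one on an arbitrarily
long interval. This effect, called superoscillation, is closely tied to weak
measurements in quantum mechanics; see \cite{AAV,Mem}. For instance, if $k>1$,
then
\begin{equation*}
F_n(x)=\Big(\cos\frac xn+ik\sin\frac xn\Big)^n
\end{equation*}
contains only frequencies in $[-1,1]$, and yet $F_n(x)\to e^{ikx}$. One would
like to know whether such a limit relation is inherited by the solutions of
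\begin{equation}\label{Cauchy}
i\Psi_t(t,x)=-\Psi_{xx}(t,x)+V(t,x)\Psi(t,x),\qquad
\lim_{t\to0^+}\Psi(t,x)=F(x).
\end{equation}

This question was first studied for individual potentials with explicit
Green's functions, and it led to the notion of a supershift; see
\cite{ABCS21,Mem,CSSY}. Aharonov, Behrndt, Colombo and Schlosser \cite{ABCS}
then treated a whole class of Green's functions
$G(t,x,y)=e^{ia(t)(y-x)^2}\Gt(t,x,y)$, where $a(t)\to\infty$ as $t\to0^+$ and
$\Gt$ is holomorphic and exponentially bounded in $y$. Their main theorem
\cite[Theorem~3.4]{ABCS} says that
\begin{equation}\label{Psi}
\Psi(t,x)=\lim_{\varepsilon\to0^+}\int_\R e^{-\varepsilon y^2}G(t,x,y)F(y)\,dy
\end{equation}
exists and solves \eqref{Cauchy}. (Our numbering and our description of the
proofs refer to the arXiv version of \cite{ABCS}.) Schlosser \cite{S} carried
the theory over to $\R\setminus\{0\}$ and to growth of order less than two.
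Behrndt and Schlosser \cite{BS} used repeated integration by parts to treat
non-analytic data of polynomial growth.

Most of the work in \cite{ABCS} goes into the initial condition. The integral
is cut into three pieces. The two tails are estimated through the asymptotics
of a modified error function. The middle piece is integrated by parts against
the error function, and the limits of the four resulting terms are computed.
Continuous dependence on $F$ then requires a further estimate. Our purpose is
to replace all of this by the inequality
\begin{equation}\label{key}
\bigg|\Psi(t,x)-\sqrt{\frac{i\pi}{a(t)}}\,\Gt(t,x,x)F(x)\bigg|
\le\frac{C\|F\|_B}{\sqrt{a(t)}},
\end{equation}
where $\|F\|_B$ is a weighted supremum norm. On a slightly tilted line through
$x$ the factor $e^{ia(z-x)^2}$ is a Gaussian of width $a^{-1/2}$. So it is
enough to subtract the value of the amplitude at $x$ and to apply the Schwarz
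lemma.

The ingredients are known. Subtracting the value at $x$ is the familiar
argument for the heat kernel, and \eqref{key} is a leading order stationary
phase formula; cf.\ \cite[Section~7.7]{H}. Rotated contours are used in
\cite{ABCS21,ABCS,S}. The tilted line through $x$ occurs in the proof of
\cite[Theorem~3.6]{ABCS}, but it is used there only for continuous dependence.
Our verification of the differential equation is a condensed form of the one
in \cite{ABCS}. What we contribute is the observation that the tilted line
makes the separate analysis of the initial condition unnecessary.

Section~\ref{sec2} contains two propositions on Fresnel integrals, and
Section~\ref{sec3} derives the main theorem and continuous dependence from
them. The persistence of supershifts follows in Section~\ref{sec4}.
Section~\ref{sec5} is not needed for the proofs. It shows that one
integrability hypothesis of \cite{ABCS} has to be read in the way in which it
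is used there.

\section{Fresnel integrals along tilted lines}\label{sec2}

For $\beta>0$ let
\begin{equation*}
S_\beta=\{se^{i\theta}: s\in\R,\ 0\le\theta\le\beta\},\qquad
L_\beta=\{se^{i\beta}:s\in\R\},
\end{equation*}
where $L_\beta$ is oriented by increasing $s$. Throughout, $\Omega\subseteq\C$
is an open set containing $S_\alpha$ for some $\alpha\in(0,\frac\pi2)$. All
hypotheses in this paper remain true when $\alpha$ is decreased, so we take
$\alpha\le\frac\pi4$. For $B\ge0$ let $\A_B$ be the space of holomorphic
functions $f$ on $\Omega$ with
\begin{equation*}
\|f\|_B=\sup_{z\in\Omega}|f(z)|e^{-B|z|}<\infty,
\end{equation*}
and let $\A=\bigcup_{B\ge0}\A_B$. As usual, $\sqrt i=e^{i\pi/4}$.

\begin{prop}\label{rotation}
Let $f\in\A$, $a>0$ and $x\in\R$. If $\xi\in\R$ and $\beta\in(0,\frac\pi4]$
satisfy $\xi+S_\beta\subseteq\Omega$, then
\begin{equation*}
I_{a,x}(f):=\lim_{\varepsilon\to0^+}
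\int_\R e^{-\varepsilon y^2}e^{ia(y-x)^2}f(y)\,dy
=\int_{\xi+L_\beta}e^{ia(z-x)^2}f(z)\,dz .
\end{equation*}
In particular, the limit always exists, since one can take $\xi=0$ and
$\beta=\alpha$.
\end{prop}

\begin{proof}
For $0<\varepsilon\le a$ put
$h_\varepsilon(z)=e^{-\varepsilon z^2+ia(z-x)^2}f(z)$. There is a constant
$C$, independent of $\varepsilon$, such that
\begin{equation*}
|h_\varepsilon(\xi+se^{i\theta})|\le
Ce^{C|s|-(a\sin2\theta+\varepsilon\cos2\theta)s^2},\qquad
s\in\R,\ 0\le\theta\le\beta .
\end{equation*}
Since $a\sin2\theta+\varepsilon\cos2\theta\ge\varepsilon$, the integrals of
$h_\varepsilon$ over the two arcs $|z-\xi|=\rho$ in $\xi+S_\beta$ vanish as
$\rho\to\infty$. Cauchy's theorem therefore gives
$\int_\R h_\varepsilon=\int_{\xi+L_\beta}h_\varepsilon$. On $\xi+L_\beta$ we
have the majorant $Ce^{C|s|-as^2\sin2\beta}$, so we may let
$\varepsilon\to0^+$ under the integral.
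\end{proof}

The choice $\xi=x$ gives the estimate on which the paper rests.

\begin{prop}\label{estimate}
For $R,a_0>0$ and $B\ge0$ there is a constant $C$ such that
\begin{equation*}
\Big|I_{a,x}(f)-\sqrt{i\pi/a}\,f(x)\Big|\le\frac Ca\,\|f\|_B,
\qquad f\in\A_B,\ |x|\le R,\ a\ge a_0 .
\end{equation*}
\end{prop}

\begin{proof}
Choose $r>0$ such that $\Omega$ contains all points at distance at most $r$
from $[-3R,3R]$, and put $\beta=\min\{\frac\alpha2,\frac r{2R}\}$. Then
$x+S_\beta\subseteq\Omega$ for $|x|\le R$. Indeed, let $z=x+se^{i\theta}$ with
$0\le\theta\le\beta$. If $|s|\le2R$, then $|z-(x+s)|\le r$. If $s\ge2R$, then
$z\in S_\alpha$, because $\Im z\ge0$ and
\begin{equation*}
\Im(e^{-i\alpha}z)=-x\sin\alpha-s\sin(\alpha-\theta)
\le R\sin\alpha-2R\sin\tfrac\alpha2\le0 .
\end{equation*}
The case $s\le-2R$ is symmetric.

Let $\|f\|_B=1$. Then $|f(x+w)-f(x)|\le2e^{B(R+|w|)}$ whenever
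$x+w\in\Omega$. With $c=\frac2re^{B(R+r)}$ it follows that
\begin{equation*}
|f(x+w)-f(x)|\le c\,|w|e^{B|w|},\qquad w\in L_\beta ;
\end{equation*}
for $|w|\ge r$ this is immediate, and for $|w|<r$ it is the Schwarz lemma.
Proposition~\ref{rotation} with $\xi=x$ and the Gaussian integral
$\int_{L_\beta}e^{iaw^2}dw=\sqrt{i\pi/a}$ now give
\begin{align*}
\Big|I_{a,x}(f)-\sqrt{i\pi/a}\,f(x)\Big|
&=\bigg|\int_{L_\beta}e^{iaw^2}\big(f(x+w)-f(x)\big)\,dw\bigg|\\
&\le\frac ca\int_\R|s|\,e^{-s^2\sin2\beta+B|s|/\sqrt{a_0}}\,ds,
\end{align*}
where we substituted $w=se^{i\beta}/\sqrt a$.
\end{proof}

\section{Green's functions and the Cauchy problem}\label{sec3}

Fix $T\in(0,\infty]$ and $V:(0,T)\times\R\to\C$. We write $\AC(J)$ for the
locally absolutely continuous functions on an interval $J$. The space
$\AC_{1,2}$ consists of all $u:(0,T)\times\R\to\C$ such that
$u(\cdot,x)\in\AC((0,T))$ for every $x$ and
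$u(t,\cdot),u_x(t,\cdot)\in\AC(\R)$ for every $t$.

\begin{ass}\label{ass}
The function $G:(0,T)\times\R\times\Omega\to\C$ is holomorphic in its last
variable and has the following properties.
\begin{enumerate}
\item[(i)] For each $z\in S_\alpha$ one has $G(\cdot,\cdot,z)\in\AC_{1,2}$ and
$iG_t=-G_{xx}+VG$ for a.e.\ $(t,x)$.

\item[(ii)] One has $G(t,x,z)=e^{ia(t)(z-x)^2}\Gt(t,x,z)$, where
$a\in\AC((0,T))$ is positive, $a(t)\to\infty$ as $t\to0^+$, and
\begin{equation*}
|\Gt(t,x,z)|\le A_0(t,x)e^{B_0(t,x)|z|},\qquad z\in\Omega .
\end{equation*}
The functions $A_0/\sqrt a$ and $B_0$ are nonnegative and extend to continuous
functions on $[0,T)\times\R$.

\item[(iii)] For each $x\in\R$ one has
$\Gt(t,x,x)/\sqrt{a(t)}\to1/\sqrt{i\pi}$ as $t\to0^+$.

\item[(iv)] There are functions $A_1,B_1\ge0$ on $(0,T)\times\R$, with $B_1$
continuous and $A_1$ locally integrable in each variable when the other is
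fixed, such that
\begin{equation*}
|\Gt_x(t,x,z)|,\ |\Gt_{xx}(t,x,z)|,\ |\Gt_t(t,x,z)|
\le A_1(t,x)e^{B_1(t,x)|z|},\qquad z\in S_\alpha .
\end{equation*}
The first two bounds hold for every $t$ and a.e.\ $x$, the third for every $x$
and a.e.\ $t$.
\end{enumerate}
\end{ass}

\begin{rem}\label{reading}
This is \cite[Assumption~3.1]{ABCS}, up to two points. First, the limit in
(iii) is required there for $\Gt(t,x,z)$ with any $z\in\Omega$. We need only
$z=x$, a weakening that already appears in \cite[Corollary~3.4]{S}. Second,
the condition on $A_1$ is written there as
$A_1\in L^1_{\rm loc}((0,T)\times\R)$, but Step~2 of the proof in \cite{ABCS}
uses it on every line, as we have stated it. Section~\ref{sec5} shows that the
theorem would otherwise be false. If $A_1$ is only jointly locally integrable,
the proof below still gives all assertions, with absolute continuity on almost
every line in place of every line.
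\end{rem}

The following is \cite[Theorem~3.4]{ABCS}, supplemented by the estimate
\eqref{key}.

\begin{thm}\label{main}
Let $G$ satisfy Assumption~\ref{ass} and let $F\in\A_B$ for some $B\ge0$. Then
the limit \eqref{Psi} exists for all $t\in(0,T)$ and $x\in\R$. The function
$\Psi$ belongs to $\AC_{1,2}$ and satisfies
\begin{equation*}
i\Psi_t=-\Psi_{xx}+V\Psi\quad\text{for a.e. }(t,x),\qquad
\lim_{t\to0^+}\Psi(t,x)=F(x)\quad\text{for all }x\in\R .
\end{equation*}
Moreover, for $0<T_0<T$ and $R>0$ the estimate \eqref{key} holds on
$(0,T_0]\times[-R,R]$, with a constant $C$ that depends on $B$ but not on
$F\in\A_B$.
\end{thm}

\begin{proof}
\emph{Step 1: existence.} By (ii), $f_{t,x}=\Gt(t,x,\cdot)F$ belongs to $\A$.
Proposition~\ref{rotation} shows that the limit \eqref{Psi} exists and that
\begin{equation}\label{repr}
\Psi(t,x)=I_{a(t),x}(f_{t,x})=\int_{L_\alpha}G(t,x,z)F(z)\,dz .
\end{equation}

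\emph{Step 2: the differential equation.} With $w=z-x$ the product rule gives
\begin{gather*}
G_t=e^{iaw^2}\big(\Gt_t+ia'w^2\Gt\big),\qquad
G_x=e^{iaw^2}\big(\Gt_x-2iaw\Gt\big),\\
G_{xx}=e^{iaw^2}\big(\Gt_{xx}-4iaw\Gt_x+(2ia-4a^2w^2)\Gt\big).
\end{gather*}
For $z\in L_\alpha$ we have $|e^{iaw^2}|=e^{-a|z|^2\sin2\alpha+2ax\Im z}$, and
this Gaussian absorbs all polynomial and exponential factors. By (ii) and
(iv), for $(t,x)$ in a compact subset of $(0,T)\times\R$ and $z\in L_\alpha$,
\begin{equation*}
|GF|,\ |G_xF|,\ |G_{xx}F|\le C(1+A_1)e^{-c|z|^2},\qquad
|G_tF|\le C(1+A_1+|a'|)e^{-c|z|^2}
\end{equation*}
with constants $C,c>0$.

These bounds justify differentiation under the integral in \eqref{repr}.
Indeed, let $J$ be a compact interval, let $u(\cdot,z)\in\AC(J)$ for all
$z\in L_\alpha$, and let $u,u_\tau\in L^1(J\times L_\alpha)$. Choose $\tau_0$
with $u(\tau_0,\cdot)$ integrable, and integrate
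$u(\tau,z)=u(\tau_0,z)+\int_{\tau_0}^\tau u_\tau(\sigma,z)\,d\sigma$ over
$L_\alpha$. By Fubini's theorem, $\int_{L_\alpha}u\,dz$ is absolutely
continuous on $J$ with derivative $\int_{L_\alpha}u_\tau\,dz$ a.e. Apply this
to $GF$ in the variable $t$, and to $GF$ and $G_xF$ in the variable $x$. We
obtain $\Psi\in\AC_{1,2}$ and, for a.e.\ $(t,x)$,
\begin{equation*}
i\Psi_t+\Psi_{xx}-V\Psi=\int_{L_\alpha}(iG_t+G_{xx}-VG)F\,dz .
\end{equation*}
By (i) and Fubini's theorem, for a.e.\ $(t,x)$ the integrand vanishes for
a.e.\ $z$.\footnote{Measurability is automatic. The functions $G$ and $\Psi$
are separately continuous, hence Borel, and so are their partial derivatives.
Solving (i) for $V$ at countably many $z$ shows that $V$ is measurable on the
set where $G(t,x,\cdot)\not\equiv0$ on $L_\alpha$. Outside this set $V$ plays
no role.}

\emph{Step 3: the initial condition.} By (ii) there are $a_0,M>0$ such that
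$a\ge a_0$, $A_0\le M\sqrt a$ and $B_0\le M$ on $(0,T_0]\times[-R,R]$. On this
set
\begin{equation}\label{norm}
\|f_{t,x}\|_{B+M}\le M\sqrt{a(t)}\,\|F\|_B ,
\end{equation}
so Proposition~\ref{estimate} applied to $f_{t,x}$ is exactly \eqref{key}.
Letting $t\to0^+$ in \eqref{key} and using (iii), we get $\Psi(t,x)\to F(x)$.
\end{proof}

The same estimate gives continuous dependence, which is
\cite[Theorem~3.6]{ABCS}. We write $\Psi(t,x;F)$ for the function \eqref{Psi}
and put $\Psi(0,x;F)=F(x)$.

\begin{thm}\label{cont}
Let $G$ satisfy Assumption~\ref{ass}. If $F,F_n\in\A$ and $\|F_n-F\|_B\to0$
for some $B\ge0$, then $\Psi(t,x;F_n)\to\Psi(t,x;F)$ uniformly on compact
subsets of $[0,T)\times\R$.
\end{thm}

\begin{proof}
By \eqref{key}, \eqref{norm} and $a\ge a_0$, there is a constant $C'$ with
$|\Psi(t,x;H)|\le C'\|H\|_B$ on $[0,T_0]\times[-R,R]$ for all $H\in\A_B$. Take
$H=F_n-F$ and use that $\Psi$ is linear in the datum.
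\end{proof}

\section{Persistence of supershifts}\label{sec4}

We recall the relevant notion from \cite[Definition~4.1]{ABCS}.

\begin{defi}
Let $\mathcal U\subsetneq\mathcal O\subseteq\C$, and let $\varphi_\kappa$,
$\kappa\in\mathcal O$, be complex functions on a metric space $X$. A sequence
\begin{equation}\label{comb}
F_n=\sum_{l=0}^nC_l(n)\varphi_{\kappa_l(n)},\qquad
C_l(n)\in\C,\ \kappa_l(n)\in\mathcal U,
\end{equation}
admits a \emph{supershift} if it converges, uniformly on compact subsets of
$X$, to some $\varphi_\kappa$ with $\kappa\in\mathcal O\setminus\mathcal U$.
\end{defi}

Superoscillations correspond to $\varphi_\kappa(z)=e^{i\kappa z}$ and
$\mathcal U=[-1,1]$. The persistence result \cite[Theorem~4.5]{ABCS} is now
immediate.

\begin{thm}
Let $G$ satisfy Assumption~\ref{ass}, and let $\varphi_\kappa\in\A$ for all
$\kappa\in\mathcal O$. Suppose that the functions \eqref{comb} satisfy
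$\|F_n-\varphi_\kappa\|_B\to0$ for some $B\ge0$ and some
$\kappa\in\mathcal O\setminus\mathcal U$. Then
\begin{equation*}
\Psi(t,x;F_n)=\sum_{l=0}^nC_l(n)\Psi(t,x;\varphi_{\kappa_l(n)})
\longrightarrow\Psi(t,x;\varphi_\kappa)
\end{equation*}
uniformly on compact subsets of $[0,T)\times\R$. Thus the solutions admit a
supershift on $X=[0,T)\times\R$.
\end{thm}

\begin{proof}
The equality holds by linearity, and the convergence by Theorem~\ref{cont}.
\end{proof}

\section{An example concerning the integrability condition}\label{sec5}

To justify Remark~\ref{reading}, we construct $G$ that satisfies (i)--(iv)
with merely $A_1\in L^1_{\rm loc}((0,T)\times\R)$, and for which
$\Psi\notin\AC_{1,2}$.

Take $T=\infty$, $\Omega=\C$, $\alpha=\frac\pi4$ and
$a(t)=\max\{1,\frac1{4t}\}$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi(0)=1$
and support in $[-\frac14,\frac14]$. For $n\ge1$ put $\delta_n=2^{-n}/(2n)!$
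and $t_n=2-2^{1-n}$. The intervals $J_n=(t_n,t_n+\delta_n)\subset[1,2]$ are
disjoint. Choose $\phi_n\in C_c^\infty(J_n)$ with $0\le\phi_n\le\delta_n$ and
$\int|\phi_n'|=1$, put $v_n(t,x)=\phi_n(t)\chi(x/\delta_n)$, and define
\begin{equation*}
G(t,x,z)=\chi(t)\,\frac{e^{i(z-x)^2/(4t)}}{2\sqrt{i\pi t}}
+e^{iz^2}\sum_{n\ge1}v_n(t,x)\frac{z^{2n}}{n!}.
\end{equation*}
For each $t$ at most one term is nonzero. Since $\sum_n|z|^{2n}/n!<\infty$, we
have $G(\cdot,\cdot,z)\in\AC_{1,2}$ for all $z$. Let $V=i\chi'(t)/\chi(t)$
where $\chi(t)\ne0$, let $V=(i\partial_tv_n+\partial_x^2v_n)/v_n$ where
$v_n\ne0$, and let $V=0$ elsewhere. Then (i) holds, because the derivatives of
a smooth function vanish a.e.\ on its zero set. Next,
\begin{equation*}
\Gt(t,x,z)=\chi(t)\sqrt{\frac{a(t)}{i\pi}}
+e^{2ixz-ix^2}\sum_{n\ge1}v_n(t,x)\frac{z^{2n}}{n!},
\qquad |z|^{2n}\le(2n)!\,e^{|z|}.
\end{equation*}
Hence (ii) holds with $A_0=\sqrt a$ and $B_0=1+2|x|$, and the limit in (iii)
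holds even for all $z$. The bounds in (iv) hold with $B_1=2+2|x|$ and
\begin{equation*}
A_1=b(t,x)\Big(1+\sum_{n\ge1}(2n)!\,
\big(|v_n|+|\partial_tv_n|+|\partial_xv_n|+|\partial_x^2v_n|\big)\Big)
\end{equation*}
for a suitable continuous function $b$. Each of the four functions in the
inner bracket has $L^1(\R^2)$-norm $O(\delta_n)$, so $A_1$ is jointly locally
integrable.

For $F=1$, however, Proposition~\ref{rotation} gives $\Psi(t,0)=c_n\phi_n(t)$
on $J_n$, where
\begin{equation*}
|c_n|=\frac1{n!}\int_\R s^{2n}e^{-s^2}ds=\frac{\Gamma(n+\frac12)}{n!}
\sim n^{-1/2}.
\end{equation*}
The variation of $\Psi(\cdot,0)$ on $[1,2]$ is therefore at least
$\sum_n|c_n|=\infty$, and $\Psi\notin\AC_{1,2}$.

\end{document}
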